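\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}

\title{Combination Graphs of Optimal Size\\for Crossing-free Geometric Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large a directed acyclic graph must be if its source-sink paths are to represent the crossing-free geometric graphs of a given type on $n$ points in the plane. The worst-case size is $2^{\Theta(\sqrt{n\log n})}$ for each of seven types: all crossing-free graphs, convex partitions, perfect matchings, convex subdivisions, triangulations, spanning trees and spanning cycles.

The representations can be built in time $2^{O(\sqrt{n\log n})}$. This is therefore also a bound for exact counting, uniform sampling and finding a member of minimum weight. The best earlier bound for counting was $n^{O(\sqrt n)}$. Our lower bound is unconditional and extends to monotone circuits.

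We also show that crossing-free spanning cycles can be enumerated with polynomial delay.
\end{abstract}

\section{Introduction}

Throughout, $P$ is a set of $n\ge3$ points in the plane, no three of them on a line. We identify a geometric graph on $P$ with its set of edges, which are segments between points of $P$. Two segments \emph{cross} if they share an interior point, and a graph is \emph{crossing-free} if no two of its edges cross.

We study the \emph{seven classes} considered by Wettstein~\cite{W17}: all crossing-free graphs, and the crossing-free convex partitions, perfect matchings, convex subdivisions, triangulations, spanning trees and spanning cycles. A convex partition divides $P$ into parts with disjoint convex hulls, and is recorded by the edges of these hulls. A convex subdivision divides the convex hull of $P$ into convex faces and uses every point as a vertex.

Alvarez and Seidel~\cite{AS13} counted triangulations in time $O(2^nn^2)$ by counting paths in a directed acyclic graph. Wettstein called such graphs \emph{combination graphs} and constructed them for all seven classes. Nakahata, Horiyama, Minato and Yamanaka~\cite{NHMY20} found smaller ones for trees and cycles. All of these have exponential size, see Table~\ref{tab}.

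\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
 & \cite{W17} & \cite{NHMY20} & this paper\\
\midrule
all graphs & $2.84^n$ & & $2^{\Theta(\sqrt{n\log n})}$\\
convex partitions, perfect matchings & $2^n$ & & $2^{\Theta(\sqrt{n\log n})}$\\
convex subdivisions, triangulations & $2^n$ & & $2^{\Theta(\sqrt{n\log n})}$\\
spanning trees & $7.05^n$ & $6^n$ & $2^{\Theta(\sqrt{n\log n})}$\\
spanning cycles & $5.62^n$ & $4^n$ & $2^{\Theta(\sqrt{n\log n})}$\\
\bottomrule
\end{tabular}
\caption{Sizes of combination graphs, with polynomial factors omitted.}
\label{tab}
\end{table}

For counting alone, Marx and Miltzow~\cite{MM16} achieved time $n^{O(\sqrt n)}=2^{O(\sqrt n\log n)}$ for triangulations and many other classes, by dynamic programming over canonical separators. A recent paper of Rote~\cite{R26} lists this as the fastest known way to count triangulations. The same bound is known for minimum weight triangulation~\cite{L98}. For enumeration, spanning cycles have been the hardest class. Eppstein~\cite{E24} lists them in time polynomial in the size of the output, and notes that this falls short of polynomial delay.

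The exponent $\sqrt n\log n$ arises because a separator has $\sqrt n$ vertices, each of which takes $\log n$ bits to name. Our main observation is that edges which are consecutive on a vertical line are much cheaper. After an initial $O(\log n)$ bits, they can be named with an amortized constant number of bits each. We use this to cut every crossing-free graph, in a canonical way, into $O(n/\log n)$ tiles taken from a supply of polynomial size. A separator then consists of $O(\sqrt{n/\log n})$ tiles and takes $O(\sqrt{n\log n})$ bits. A construction that stores $\log n$ bits in the slope of a strip of parallel segments shows that this cannot be improved.

\section{Definitions and Results}

Logarithms are binary, and geometric predicates take unit time. After a rotation, the points $p_1,\dots,p_n$ of $P$ have strictly increasing $x$-coordinates.

\begin{definition}[after \cite{W17}]
A \emph{combination graph} is a directed acyclic multigraph with a source and a sink, some of whose arcs are labeled with segments. It \emph{represents} a class $\C$ if taking the set of labels is a bijection from its source-sink paths to $\C$. Its \emph{size} is the number of its vertices and arcs.
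\end{definition}

In \cite{W17} only arcs into the sink are unlabeled. This makes a polynomial difference at most. Once dead ends are removed, two vertices are joined by at most one unlabeled path, and all such paths can be bypassed.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $P$, each of the seven classes is represented by a combination graph of size $2^{O(\sqrt{n\log n})}$, which can be constructed in time $2^{O(\sqrt{n\log n})}$.
\end{theorem}

No label is repeated along a path in our graphs, so the usual algorithms for paths give the following.

\begin{corollary}
For each of the seven classes, $2^{O(\sqrt{n\log n})}$ operations suffice to count its members, to sample one uniformly, and to find one of minimum total weight for arbitrary given weights on the segments.
\end{corollary}

We prove the lower bound in a more general model. A \emph{monotone circuit} has inputs $\{\emptyset\}$ and $\{\{e\}\}$ for segments $e$. Each gate takes two families $\mathcal A,\mathcal B$ and forms either $\mathcal A\cup\mathcal B$ or $\{A\cup B: A\in\mathcal A,\,B\in\mathcal B\}$. A combination graph $\Gamma$ gives a circuit of size $O(n|\Gamma|)$ for its class, even if its labels are whole faces or parts as in \cite{W17}. Circuits also capture dynamic programs that add and multiply the results of subproblems.

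\begin{theorem}[Lower bound]\label{thm:lower}
For each of the seven classes and all large $n$, there is a set of at most $n$ points on which every monotone circuit producing the class has size $2^{\Omega(\sqrt{n\log n})}$. In particular, this holds for every combination graph representing the class.
\end{theorem}

\begin{theorem}[Spanning cycles]\label{thm:enum}
If $k$ points of $P$ lie in the interior of its convex hull, then a combination graph for the crossing-free spanning cycles can be constructed in time $n^{O(1+\sqrt k)}$. For every $P$, these cycles can be enumerated with a delay polynomial in $n$ before each output, including the first.
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} settle the size of combination graphs up to the constant in the exponent, which we do not optimize. We prove no lower bound for arbitrary counting algorithms. The enumeration algorithm may use more than polynomial space.

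Section~\ref{sec:framework} reduces the upper bounds to a coding problem, which is solved in Section~\ref{sec:dictionary}. Section~\ref{sec:applications} treats the seven classes, Section~\ref{sec:enum} the enumeration, and Section~\ref{sec:lower} the lower bound.

\section{The Abstract Framework}\label{sec:framework}

Let $G$ be crossing-free. From each point of $P$ draw one vertical \emph{wall} upwards and one downwards, until it hits an edge or else to infinity. Walls and edges cut the plane into trapezoids, called \emph{cells}. A \emph{labeling} gives each edge and each cell a label from a set of constant size.

Immediately to the left of a point $p$ and its walls we find, from bottom to top, an alternating sequence of cells and of edges incident to $p$. There is a second such sequence on the right. A \emph{test} is a deterministic procedure that is given $p$, reads the left and then the right sequence, and accepts or rejects. It is shown the label of each item and the endpoints of each edge. It has access to $P$ and may spend polynomial time on an item, but keeps only $O(\log n)$ bits between items.

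\begin{definition}
A class is \emph{local} if there is a test such that each of its members has exactly one labeling that is accepted at all points, and no other crossing-free graph has such a labeling.
\end{definition}

To handle one edge at a time, we shorten all $\binom n2$ segments by tiny amounts, fixed once and for all. We do this so that near each point $p$ a left-to-right sweep meets first the ends of the segments arriving at $p$, from bottom to top, then $p$, and then the starts of the segments leaving $p$, from bottom to top. Two shortened segments intersect if and only if the original ones cross. The \emph{events} of $G$ are the points of $P$ and the two ends of each shortened edge. The \emph{time} of an event is its $x$-coordinate, so there are $n^2$ possible times. A \emph{bundle} of $G$ is a set of shortened edges that are consecutive on some vertical line avoiding the events.

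\begin{definition}
A \emph{dictionary} is a family $\F$ of sets of segments that contains all singletons and is closed under taking subsets. Weights $w\colon G\to\mathbb R_{\ge0}$ \emph{fit} $\F$ if every bundle of $G$ of total weight less than $1$ belongs to $\F$.
\end{definition}

\begin{proposition}\label{prop}
Let $\C$ be a local class, let $\F$ be a given dictionary of size $n^{O(1)}$, and let $1\le W\le n^{O(1)}$. Suppose that every $G\in\C$ has weights that fit $\F$ and sum to at most $W$. Then a combination graph representing $\C$ can be constructed in time $n^{O(\sqrt W)}$.
\end{proposition}

The weights occur only in the analysis. The rest of this section proves the proposition.

\subsection{Sweeping in Blocks}

We sweep $G$ from left to right and declare some edges to be \emph{dividers}. The dividers on the sweep line, together with two artificial ones at $y=\pm\infty$, cut the other edges on the line into possibly empty bundles, called \emph{blocks}. A divider remains one until it ends, and then its two blocks \emph{merge}.

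A block is \emph{overfull} if it is a concatenation $B_1B_2B_3$ of three bundles that are not in $\F$. After each event, and for as long as there is an overfull block, we \emph{split} it. To do so we take the decomposition with $(|B_1|,|B_2|)$ lexicographically smallest, and make a divider of the edge of $B_2$ that ends last. This procedure resembles a multiversion B-tree~\cite{BGOSW96}. We analyze it by random sampling, in the spirit of Clarkson and Shor~\cite{CS89}.

If a block is not overfull, then removing its shortest prefix outside $\F$ at most twice leaves a member of $\F$. Such a block is thus a union of at most five members. Hence every block that ever occurs is a union of at most ten members.

\begin{lemma}\label{lem:splits}
If $w$ fits $\F$, then there are at most $16\,w(G)$ splits.
\end{lemma}

\begin{proof}
Put each edge $e$ into a set $X$ independently with probability $\min\{1,w(e)\}$. Call a split \emph{lucky} if $X$ meets each of $B_1,B_2,B_3$. These sets are disjoint and have weight at least $1$, so a split is lucky with probability at least $(1-1/\mathrm e)^3>1/4$. It suffices to show that at most $4|X|$ splits are lucky.

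At most $|X|$ splits create a divider in $X$. For the others, draw vertical segments up and down from both ends of each shortened edge of $X$ until they hit $X$. This yields $3|X|+1$ trapezoids, one of them to the left of all of $X$. A lucky split with new divider $d\notin X$ is charged to the trapezoid $Z$ in which $d$ meets the sweep line. The top and bottom edges of $Z$ both belong to the block being split, and at least one of them belongs to $B_2$. That one ends before $d$ does. So $d$ keeps these two edges in different blocks until the sweep leaves $Z$, and $Z$ is never charged again.
\end{proof}

\subsection{Tiles}

We let the sweep guess a labeling and run the test. Every edge on the sweep line carries its label, and every gap carries the label of its cell. The exception is that near a point $p$ one gap is \emph{active} and holds the memory of the test instead. The label of the first cell is guessed at the beginning, and events are handled as follows.
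\begin{itemize}
\item When an edge ends, the test is started on the gap below it, unless that gap is already active. The test reads the edge and the gap above it. The united gap is active.
\item At $p$ itself, the test is started on the gap containing $p$, unless that gap is already active. We then \emph{continue} in this gap.
\item When an edge starts, it must do so in a gap that expects an edge. We guess labels for the gap below it and for the edge, and the test reads them. We then \emph{continue} in the gap above.
\end{itemize}
To continue means to guess whether another edge leaves $p$. If so, the gap is active and \emph{expects an edge}, and no other kind of event may touch it. If not, we guess its label, and the test must read it and accept. No gap may be active at the end. For a crossing-free $G$, the successful sequences of guesses correspond bijectively to the accepted labelings.

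A \emph{state} describes one block. It consists of a time $\tau$, two dividers, the edges between them, and the contents of all these edges and gaps, with at most one gap active. We require that its shortened segments be pairwise disjoint and present just after time $\tau$, and that the block be a union of at most ten members of $\F$. Since $\F$ is closed under subsets, its members have size $O(\log n)$. So there are $n^{O(1)}$ states.

The \emph{deadline} of a state is the first time after $\tau$ at which one of its segments, including the dividers, ends, or at which a point of $P$ lies between its dividers. There are five kinds of \emph{moves}, all subject to the rules above.
\begin{itemize}
\item A \emph{start} produces a state at time $-\infty$, without edges and with dividers $\pm\infty$.
\item A \emph{step} turns a state that is not overfull into a later state by handling one event between its dividers. This is either the event at its deadline or the start of an edge before the deadline.
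\item A \emph{split} turns an overfull state into two states with the same time.
\item A \emph{merge} turns two states that are not overfull into one. They lie on the two sides of a divider whose end is the deadline of both.
\item A \emph{finish} consumes a state with no deadline and no active gap.
\end{itemize}

For each state $\sigma$ introduce two symbols $\sigma^-$ and $\sigma^+$. Every move other than a step is a \emph{tile}, which consumes $\sigma^+$ for each of its inputs $\sigma$ and produces $\rho^-$ for each of its outputs $\rho$. In addition, if $\rho$ can be reached from $\sigma$ by zero or more steps, there is a \emph{stretch} tile that consumes $\sigma^-$ and produces $\rho^+$. Such a sequence of steps is a \emph{filling} of the stretch. There are $n^{O(1)}$ tiles, and they can be listed in polynomial time.

An \emph{assembly} is a finite multiset of tiles that contains exactly one start and in which every symbol is produced as often as it is consumed.

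\begin{lemma}\label{lem:assembly}
Assemblies together with a filling of each stretch correspond bijectively to the graphs in $\C$, whose edges are those started by the steps. In an assembly, no symbol is produced twice. Linking each producer to its consumer gives a connected plane graph with $O(W)$ tiles. The counterclockwise order at a tile lists its outputs from bottom to top and then its inputs from top to bottom.
\end{lemma}

\begin{proof}
Sweeping a graph of $\C$ with its accepted labeling yields an assembly with fillings. No state is produced twice in the sweep. We get the plane drawing by following each block through the region that it sweeps. There are as many merges as splits, so Lemma~\ref{lem:splits} bounds the number of tiles.

Conversely, take an assembly with fillings, expand it into moves, and match produced states to equal consumed ones. Steps and merges increase the time, and splits shorten the block. We can therefore execute the moves in order of time, each after those that produce its inputs, with any finish last. Call a state pending if it has been produced but not yet consumed.

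We claim that the pending states, stacked so that neighbors share a divider, always describe the sweep line for the edges started so far. This holds after the only start, and each move preserves it for the following reasons. Every pending state is consumed, and not later than its deadline. So no point and no end of an edge is skipped. An event determines the gap or edge where it takes place, so none is handled twice. Edges that are neighbors on the sweep line occur in a common state and are thus disjoint. Hence there is no leftmost crossing, and the vertical order stays correct.

Finally, overfull states are split at once and no others are split. The moves are therefore exactly those of a successful sweep of a crossing-free graph. This graph lies in $\C$, and it determines the moves because its accepted labeling is unique.
\end{proof}

\subsection{A Canonical Order for Tiles}

It remains to list the tiles of each assembly in exactly one order, and to check that order with little memory. The separators below are those of Lipton and Tarjan~\cite{LT79}. The idea of making separators canonical and verifying them through the sizes of layers is due to Marx and Miltzow~\cite{MM16}.

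\begin{lemma}\label{lem:order}
Suppose that every assembly has at most $N\le n^{O(1)}$ tiles. In time $n^{O(\sqrt N)}$ one can construct a directed acyclic graph, with some arcs labeled by tiles, whose source-sink paths correspond bijectively to the assemblies. Each path lists the tiles of its assembly once.
\end{lemma}

\begin{proof}
Fix a linear order on all tiles. Give each tile exactly three \emph{ports} in counterclockwise order, namely its inputs and outputs padded with dummies. Let $H$ be a connected induced subgraph of an assembly, with $M$ tiles. A port is \emph{loose} if it is a dummy or its link leaves $H$.

\emph{The separator.} The \emph{root} of $H$ is its smallest tile, and the \emph{level} of a tile is its distance in $H$ from the root. Every other tile chooses its first port that leads to a lower level, which defines a spanning tree. Number the ports $0,\dots,3M-1$ by walking around this tree, beginning at the first port of the root. That is, a port on a tree link is followed by the port after the opposite end of that link, and any other port is followed by the next port of its own tile.

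The ports in the subtree of a non-root tile form an interval, whose ends are the smallest and largest numbers at that tile. Each non-tree link of $H$ spans an interval between its two ports, called a \emph{chord}. By planarity, any two chords are nested or disjoint.

Let $c=\lfloor3M/2\rfloor$. Among the chords with $c$ in their interior, let the \emph{outer} chord be the shortest of length more than $3M/2$, and the \emph{inner} chord the longest of length at most $3M/2$. Either may be absent. The \emph{keys} are $0$, $c$ and the ends of these chords. Let $U$ be the set of tiles whose subtree contains a key. It is a union of at most six tree paths to the root.

Divide the ports that are not keys into four parts: those outside the outer chord, those inside the inner chord, the remaining ones below $c$, and the remaining ones above $c$. Each part has at most $3M/2$ ports. A subtree without keys lies in a single part. No chord joins two parts, since it would interleave with the outer or inner chord or contradict their choice. So every component of $H-U$ has at most $M/2$ tiles.

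Let $\mu$ be the first level such that the levels up to $\mu$ hold more than $M/2$ tiles, and let $k=\lceil\sqrt M\rceil$. Let $\ell^-$ be the first level of minimum size in $(\mu-k,\mu]$, and $\ell^+$ the first in $[\mu,\mu+k)$. Levels that do not exist count as empty. Let $S(H)$ consist of these two levels and of the tiles of $U$ between them. Then $|S(H)|=O(\sqrt M)$. A component of $H-S(H)$ lies below $\ell^-$, lies above $\ell^+$, or avoids $U$. In each case it has at most $M/2$ tiles.

\emph{The certificate.} The \emph{header} of $H$ gives the root, $M$, $\mu$, the number of tiles below level $\mu$, the sizes of the levels in $(\mu-k,\mu+k)$, and the outer and inner chords. It has $O(\sqrt M\log n)$ bits. The \emph{note} of a tile gives its level and its three port numbers. It also says which ports are loose, and for each other port it gives the level of the neighbor and whether the link is in the tree. Header and note determine whether the tile is in $S(H)$.

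Suppose that a header and notes are claimed for an induced subgraph $H$, with the loose ports given correctly. They can be verified by three kinds of checks.
\begin{itemize}
\item At a tile: it is not smaller than the root, and it has level $0$ exactly if it is the root. In that case its first port has number $0$. Otherwise it has a port to a lower level, and the first such port is its only tree port not leading to a higher level. The numbering rule holds modulo $3M$ at its non-tree ports.
\item At a link: the two notes agree, and the levels differ by at most one. A tree link obeys the numbering rule modulo $3M$. A chord does not contradict the choice of the chords in the header.
\item By counters: the numbers in the header are correct and consistent with the definition of $\mu$, and its chords occur.
\end{itemize}
These checks force $H$ to be connected and the levels to be the distances from the root. They then force the tree, the numbering and the header. So they succeed exactly for connected $H$ with the true header and notes.

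\emph{The word.} The word of $H$ consists of an opening bracket with the header of $H$, the tiles of $S(H)$ in increasing order, the words of the components of $H-S(H)$ in the order of their roots, and a closing bracket. In the word of a whole assembly, each tile is accompanied by its notes for all brackets that contain it.

A verifier reads a purported word once. It keeps a stack with the headers and counters of the open brackets. It also keeps the \emph{pending} links, of which only one end has been read, together with the tile and notes at that end. An input or output of a new tile completes a pending link if there is a matching one, and opens a link otherwise. The verifier rejects if the same port symbol would be pending twice, or if a bracket is closed while a link opened inside it is pending.

When a link is completed, the verifier thus knows which brackets contain both of its ends. So it can confirm the loose ports and perform all the checks above for every bracket. It also checks that the tiles directly inside a bracket are those that the notes put into the separator, that tiles and roots are sorted, and that exactly one start occurs.

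The word of an assembly is accepted, because all outside neighbors of a bracket are read before that bracket. Conversely, the tiles of an accepted word form an assembly, and by Lemma~\ref{lem:assembly} the links found are its true links. Each bracket induces a connected graph $H$ with its true header and notes, so the tiles directly inside it form $S(H)$. Its sub-brackets are connected and have no links between them, so they are the components of $H-S(H)$. Hence the word is the word of that assembly.

In this word, a bracket at depth $i$ has at most $N/2^i$ tiles. Pending links come only from the separators of open brackets. The memory needed is therefore
\[
\sum_{0\le i\le\log N}O\bigl((i+1)\sqrt{N/2^i}\,\log n\bigr)=O(\sqrt N\log n)
\]
bits, and we let the verifier reject if it needs more. Each letter (a bracket, or a tile with notes) obeys the same bound, and there are $O(N)$ letters. The required graph has a vertex for each position in the word and each memory content, and an arc for each letter that can be read. Accepting vertices are joined to the sink.
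\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Apply Lemma~\ref{lem:order} with $N=O(W)$. The fillings of a stretch are the paths between two states in the acyclic graph of all steps, which has polynomial size. Replace each arc that carries a stretch by a copy of this graph, attached at those two states. Label each step that starts an edge with that edge, and remove all other labels. By Lemma~\ref{lem:assembly}, the result represents $\C$.
\end{proof}

\section{A Small Dictionary}\label{sec:dictionary}

We now construct one dictionary that works for all crossing-free graphs on $P$. A \emph{range} is the set of points of $P$ in an intersection of four closed halfplanes. Single points are ranges. A \emph{$t$-window} is a union of at most $K$ ranges with at most $t^7$ points each, where $K$ is a sufficiently large absolute constant.

We use the following theorem of Lipton and Tarjan~\cite{LT80}. For every $r\ge1$, a planar graph with $R$ vertices has a set of $O(R/\sqrt r)$ vertices whose removal leaves components with at most $r$ vertices each.

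\begin{lemma}\label{lem:window}
For every crossing-free $G$ and every integer $t\ge2$ there is a set $X\subseteq G$ of $O(n/t)$ edges with the following property. For each bundle disjoint from $X$, some $t$-window contains all endpoints of its edges.
\end{lemma}

\begin{proof}
We may assume $t^7<n$. Put $s=t^5$ and recall that $|G|\le3n$.

\emph{Rooms and doors.} Sweep $G$ in blocks, using the dictionary of all sets of fewer than $s$ segments. The weights $1/s$ fit it, so there are $O(n/s)$ splits by Lemma~\ref{lem:splits}. Between events, each block has fewer than $3s$ edges. Each block sweeps a trapezoid between its dividers, which we cut further after every $s$-th event inside it. We place all vertical sides just after the events that cause them, prolonging an ending divider accordingly.

The resulting $R=O(n/s)$ trapezoids are called \emph{rooms}. A room contains at most $s$ points of $P$ and meets $O(s)$ edges. A \emph{door} is the segment shared by the right side of one room and the left side of another. A split leaves at least $s$ edges on either side, so each room has $O(1)$ doors. Rooms and doors form a planar graph.

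Remove $O(R/t)$ rooms so that each remaining component has at most $t^2$ rooms. Put into $X$ all edges that ever become dividers and all edges that meet a removed room. These are $O(n/t)$ edges. Call the other edges \emph{short}. Each short edge stays within one component.

\emph{Bands.} A \emph{route} is a sequence of doors that some short edge crosses consecutively. Consider two doors of one component. The short edges crossing both are ordered from bottom to top, and those among them that cross a given door in between form an interval in this order. Hence there are $O(t^2)$ routes between the two doors, and $O(t^4)$ routes that begin or end at a given door $D$.

For each of these routes, \emph{mark} on $D$ the lowest and the highest short edge following it. The marks cut the unmarked short edges on $D$ into $O(t^4)$ intervals, called \emph{bands}. Add to $X$ the marked edges, and from each band the edge that starts first and the edge that ends last. Over all doors this adds $O(Rt^4)=O(n/t)$ edges.

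We claim that the right ends of the edges in a band lie in two trapezoids with at most $t^7$ points each. Let $e$ be the edge of the band that ends last, and consider its route from $D$ to the last door $D'$ that it crosses. Let $a$ and $b$ be the marks for this route. Since $e$ lies between them, so does the whole band. The trapezoid between $a$ and $b$ from $D$ to $D'$ is covered by the rooms along the route, so it contains at most $t^2s=t^7$ points. An edge of the band either ends in this trapezoid or crosses $D'$. In the second case it ends in the same room as $e$, because it does not end later than $e$. This proves the claim.

\emph{Bundles.} Let $B$ be a bundle disjoint from $X$. We may choose its vertical line to avoid the doors. Since $B$ contains no divider, it meets this line within one room. Each edge of $B$ ends in that room or crosses one of the $O(1)$ doors on its right side.

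The edges of $B$ that cross such a door belong to at most two bands. Otherwise take three of them, $e_1,e_2,e_3$, from different bands and in vertical order. The edge that starts first in the band of $e_2$ reaches back to the line of $B$, and it lies between $e_1$ and $e_3$. It would thus belong to $B\cap X$.

So the right ends of the shortened edges of $B$ lie in $O(1)$ trapezoids with at most $t^7$ points each. By symmetry, so do the left ends. The tops and bottoms of these trapezoids lie on edges of $G$ or at infinity. If such a trapezoid contains an end near $p$, then it also contains $p$, unless one of its two vertical sides passes near $p$. Adding two single points per trapezoid therefore gives the required window.
\end{proof}

Applying this lemma on all scales at once brings the cost per edge down to a constant.

\begin{lemma}\label{lem:dictionary}
From $P$ one can compute in polynomial time a dictionary $\F$ such that every crossing-free graph on $P$ has weights that fit $\F$ and sum to $O(n/\log n)$.
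\end{lemma}

\begin{proof}
Let $t_j=2^{2^j}$, and let $J\ge0$ be minimal with $t_J^7\ge n$, so that $2^J=O(\log n)$. Given $G$, let $X_j$ be the set from Lemma~\ref{lem:window} for $t_j$, for $0\le j<J$. Put
\[
c(e)=1+\sum_{j:\,e\in X_j}2^j .
\]
Then $c(G)=O(n+n\sum_j2^j/t_j)=O(n)$.

We encode a non-empty bundle $B$ by a tree. Its root is $B$ and has level $J$. The children of a node at level $j+1$ are obtained by cutting it immediately below and above each edge of $X_j$. The children of a node at level $0$ are its edges, which are the leaves. There are at most $1+2\sum_{i\ge j}|B\cap X_i|$ nodes at level $j$.

A node at level $j<J$ is a single edge or is disjoint from $X_j$, so its endpoints lie in a $t_j$-window. Give the root the set $Q=P$, and give each other node the intersection of its window with the set of its parent. The set of a node at level $j$ contains the endpoints of its edges and has at most $Kt_j^7$ points.

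Halfplanes cut only $O(q^2)$ different subsets out of a set of $q$ points. So unions of $K$ ranges cut out polynomially many, and these can be listed in polynomial time. Given the set of its parent, the set of a node at level $j$ is therefore specified by an index of $O(\log t_{j+1})=O(2^j)$ bits. A leaf is specified by $O(1)$ bits, and the shape of the tree takes two bits per node. The total length is
\[
O\Bigl(|B|+\sum_{j<J}2^j\bigl(1+\sum_{i\ge j}|B\cap X_i|\bigr)\Bigr)=O(\log n+c(B)).
\]
Decoding takes polynomial time and requires knowledge of $P$ only.

Let $w=c/\log n$. For a suitable constant $C$, every non-empty bundle with $w(B)<1$ has an encoding of at most $C\log n$ bits. Decode all valid strings of at most this length. Each gives $O(\log n)$ segments. Let $\F$ consist of all subsets of the decoded sets and of all singletons.
\end{proof}

With $W=O(n/\log n)$, Proposition~\ref{prop} now gives the following.

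\begin{corollary}\label{cor:local}
For every local class, a combination graph can be constructed in time $2^{O(\sqrt{n\log n})}$.
\end{corollary}

\section{Seven Applications}\label{sec:applications}

We deduce Theorem~\ref{thm:upper} from Corollary~\ref{cor:local}.

\subsection{Five Simple Classes}

No labels are needed for \emph{all graphs}, where the test always accepts, or for \emph{perfect matchings}, where it checks that the degree is one. For \emph{convex subdivisions} it checks that the hull edges at $p$ are present and that, if $p$ is an interior point, all angles at $p$ are less than $\pi$. For this it suffices to remember the lowest and the highest edge on each side.

\emph{Triangulations} are the crossing-free graphs with $3n-3-h$ edges, where $h$ is the number of hull vertices. We take the combination graph for all graphs and add to its vertices a counter for the labels seen so far.

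For \emph{convex partitions}, cells are labeled ``in'' or ``out'', and the cell to the left of $p_1$ must be out. The test requires cells in the same angle at $p$ to have the same label, so labels are constant on faces. It accepts degree zero, degree one if the surrounding face is out, and degree two if the convex angle is in and the reflex angle is out.

The components are then points, single edges and cycles. The leftmost vertex of a cycle shows that its inner side is in, so the cycle is convex. No cycle encloses an edge, because an outermost component with an edge inside it would be surrounded by a face that is both in and out. Thus exactly the convex partitions pass the test, each with one labeling.

\subsection{Spanning Trees and Spanning Cycles}

We use Wettstein's idea of enforcing connectivity by two entangled rooted graphs~\cite[Section~7]{W17}. Ignore the lower wall of $p_1$, which is a ray. The label of an edge is a direction. The label of a cell points to one of its at most four walls, or to none. The test checks three conditions.
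\begin{itemize}
\item The point $p_1$ has no outgoing edge, and every other point has exactly one.
\item The cell to the left of $p_1$ points to no wall, and every other cell points to one of its walls.
\item Every wall is pointed to by exactly one of its two cells.
\end{itemize}

If $G$ is a spanning tree, there are $1+n+|G|=2n$ cells and $2n-1$ walls. Since $G$ and the ignored ray do not separate the plane, cells and walls form a connected graph, and hence a tree. The only accepted labeling directs both trees towards their roots.

Conversely, suppose that $G$ has an accepted labeling, so that $|G|=n-1$. Assume that $G$ has a cycle. It encloses some cell, but not the leftmost one. Following the pointers from there leads to a cycle of cells inside it. This gives a simple closed curve that avoids $G$ and the ignored ray, and that crosses some wall exactly once. One end of that wall is inside the curve, whereas $p_1$ is outside. So the curve encloses a component of $G$ without $p_1$. Following the directed edges in this component, we find a cycle of $G$ strictly inside the first one. As this cannot go on forever, $G$ is a tree. Thus \emph{spanning trees} are local.

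For a segment $f=p_1q$, let $\C_f$ be the class of crossing-free spanning trees in which $p_1$ and $q$ have degree one, all other points have degree two, no edge crosses $f$, and the edge at $p_1$ is above $f$. This class is local too. Every crossing-free \emph{spanning cycle} is $G\cup\{f\}$ for exactly one $f$ and one $G\in\C_f$. So we join a new source to the combination graph of each $\C_f$ by an arc labeled $f$, and identify the sinks. This completes the proof of Theorem~\ref{thm:upper}.

\section{Enumeration with Polynomial-Time Delay}\label{sec:enum}

As in \cite[Section~6]{W17}, where the trick is attributed to Welzl, we hide the construction of the combination graph behind the output of easy objects. We need a construction that is fast when there are few cycles, and a matching supply of easy cycles. Eppstein~\cite{E24} proved lower bounds of the required order on the number of cycles. We use an explicit family, based on the bridge argument known from alternating paths~\cite{AGHNR99}.

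\begin{proof}[Proof of Theorem~\ref{thm:enum}]
An edge of a crossing-free spanning cycle that joins two hull vertices is a hull edge, since otherwise it would separate the remaining points. So at most $2k$ edges are not hull edges. Give these weight $1$, and give hull edges weight $0$. These weights fit the dictionary of all sets of at most two segments. Proposition~\ref{prop}, applied to the classes $\C_f$, yields a combination graph in time $T=n^{O(1+\sqrt k)}$. After dead ends are removed, its paths can be listed with polynomial delay. We are done if $k$ is below any fixed constant, so let $k$ be large.

Take a line $\ell$ through a hull vertex $v$ and no other point of $P$ that has at least $\lfloor k/2\rfloor$ interior points on each side. Draw it vertically, entering the hull at $v$ from below and leaving through a hull edge $uu'$ with $u'$ on the right. By symmetry, assume that the set $A$ of all points on the left has size $a\ge(n-1)/2$. Let $B$ be the set of interior points on the right, and let $b=|B|\le a$.

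The \emph{bridge} of a set with points on both sides of $\ell$ is its upper hull edge across $\ell$. If an endpoint $x$ of the bridge is deleted, then $x$ lies strictly above the line of the new bridge. Indeed, the old bridge is above this line at $\ell$, while its other endpoint is not above it.

Take any word with $a-1$ letters $A$ and $b-1$ letters $B$, and append $AB$. Start at $u'$. For each letter but the last, go to the endpoint, on the indicated side, of the bridge of the unvisited points of $A\cup B$. Then visit the last point of $B$, go to $v$, and return to $u'$ along the hull on the right. Each edge to a bridge endpoint comes from strictly above the line of that bridge, and the rest of the path to $v$ stays on or below that line. Hull edges cross nothing. So we obtain a crossing-free spanning cycle, which we call \emph{easy}.

Different words give different cycles. Easy cycles can be listed with polynomial delay and recognized in polynomial time. Their number is
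\[
\binom{a+b-2}{b-1}\ge\max\Bigl\{2,\frac{n-3}{k-1}\Bigr\}^{\lfloor k/2\rfloor-1}.
\]
This is $n^{\Omega(k)}$ if $k\le\sqrt n$, and it is $2^{\Omega(k)}$ otherwise, in which case $\log n\le2\log k$. In both cases it exceeds $2T$ once $k$ is large enough.

While constructing the combination graph we output easy cycles at polynomial intervals, using up at most half of them. Then we list the source-sink paths. A cycle that is not easy is output. An easy one is skipped, and at every second skip we output the next unused easy cycle instead. The easy cycles that remain are output at the end.
\end{proof}

\section{Bounding the Size from Below}\label{sec:lower}

We first encode a Boolean formula by segments, with few points per clause.

\begin{lemma}\label{lem:slots}
Let $\varphi$ be a formula in conjunctive normal form with $m$ clauses, whose variables are divided into $g$ groups of size $L$. There are $O(g(2^L+m))$ points in general position and a set of segments between them, partitioned into \emph{slots}, with the following properties. Each slot belongs to a group, each group has a slot, and each segment has a \emph{value}, which is an assignment to the variables of its group. Call a crossing-free set with one segment from each slot a \emph{selection}.
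\begin{enumerate}
\item[(a)] Any two segments in the same slot cross.
\item[(b)] In a selection, all segments of a group have the same value, and these values together satisfy $\varphi$.
\item[(c)] Every satisfying assignment arises from a selection of pairwise disjoint segments.
\end{enumerate}
\end{lemma}

\begin{proof}
Identify the values with $0,\dots,D-1$, where $D=2^L$, and put $\Lambda=1000D$. For $0\le i\le2g$ and integers $|h|\le8D+m$, the \emph{junction} in column $i$ and row $h$ is the point $(i\Lambda,h)$ if $i$ is even and $(i\Lambda,h+\Lambda)$ if $i$ is odd. \emph{Strip} $i$ lies between columns $i-1$ and $i$. Strips $2j-1$ and $2j$ belong to group $j$.

For each integer $|r|\le6D+m$ and each value $v$, every strip has a \emph{track} $(r,v)$. It runs straight from row $r-2v$ of the strip's even column to row $r+2v$ of its odd column. We call $r-2v$ the \emph{height} of the track. Slopes are within $1/250$ of $+1$ in odd strips and of $-1$ in even strips.

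For each junction $z$ and each adjacent strip, let $u\in\{\pm1\}^2$ be the diagonal direction in which the tracks of that strip arrive at $z$. Our point set contains the \emph{long} point $z+u/10$ and the \emph{short} point $z-u/10+(0,1/100)$. A segment on a track joins one of these points at its left junction to one at its right junction. Accordingly it has type $SL$, $LS$ or $SS$, and its value is $v$.

Long points are within vertical distance $1/2500$ of the line of the track, and short points are $1/100\pm1/2500$ above it. This gives three facts.
\begin{enumerate}
\item[(i)] The segments $SL$ and $LS$ on one track cross, since each is the higher one at its short end.
\item[(ii)] Segments on tracks $(r,v)$ and $(r',v')$ of one strip cross if $|r-r'|\le1$ and $v\ne v'$. Indeed, the row differences $(r-r')\pm2(v-v')$ at the two ends are non-zero integers of opposite signs. The segments are disjoint if $v=v'$ and $r\ne r'$.
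\item[(iii)] Segments of adjacent strips cross if they have a common junction and are both long there. Otherwise they are disjoint.
\end{enumerate}

Clause $c\in\{1,\dots,m\}$ is given the height $h_c=4D+c$. Every track carries the two segments $SL$ and $LS$, with the following exceptions.
\begin{itemize}
\item In an odd strip, a track of height $h_c$ whose value satisfies clause $c$ carries only $SS$.
\item The other tracks of height $h_c$ in strip $1$, and the tracks of height $0$ in all odd strips, carry only $SL$.
\item The tracks of height $h_c$ in strip $2g$, and the tracks of a height $h$ with $0<|h|<4D$ in all even strips, carry only $LS$.
\end{itemize}
A slot consists of all segments with the same strip and the same $r$. Facts (i) and (ii) give (a).

For (b), fact (ii) shows that a selection uses a single value in each strip. Let $v$ and $v'$ be the values in strips $2j-1$ and $2j$. The selected segment of height $0$ in strip $2j-1$ is long at its right end, in row $4v$. There it meets the selected segment of height $4(v-v')$ in strip $2j$. By (iii) this segment is not of type $LS$, so $v=v'$.

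It follows that the selected segments of height $h_c$ form a chain through all strips, in which consecutive ones share a junction. Suppose that no value satisfies clause $c$. Then the chain contains no $SS$ and begins with $SL$. By (iii) all its segments are $SL$, which is impossible in strip $2g$.

For (c), use the tracks with the given values. Choose $SL$ at height $0$ in all strips, and at height $h_c$ in the strips before the first track of that chain carrying $SS$. Everywhere else choose the segment that is short on the right. No two long ends meet, so the chosen segments are pairwise disjoint.

A small perturbation puts the points into general position and preserves both crossing and disjointness.
\end{proof}

Next we make selections extendable within each class.

\begin{lemma}\label{lem:complete}
Fix one of the seven classes and a set $P_0$ in general position. There are a set $P$ of $O(|P_0|)$ points in general position and an injective map from segments on $P_0$ to segments on $P$ with two properties. Crossing segments have crossing images, and the image of any set of pairwise disjoint segments is contained in a member of the class on $P$.
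\end{lemma}

\begin{proof}
A set of disjoint segments is a crossing-free graph and a convex partition. It extends to a triangulation, which is a convex subdivision and contains a spanning tree through the segments. So $P=P_0$ works for five classes.

For perfect matchings, add a twin $p+\eta$ of each point $p$, where $\eta$ is a tiny generic vector. Add the translate of each given segment, and match each unused point with its twin.

For spanning cycles, begin with the same twins and the same perfect matching. By a theorem of Bose, Houle and Toussaint~\cite{BHT01}, any set of disjoint segments is contained in a crossing-free spanning tree of maximum degree three on their endpoints. Take such a tree. Replace every point by the corners of a much smaller regular $60$-gon centered at it, generically rotated.

At each polygon, assign distinct sides to the incident tree edges. The matching edge gets the side that it crosses. The at most two other edges move by at most two sides from the ones they cross, and never past another edge. Replace each tree edge by the thin quadrilateral between its two assigned sides.

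Two quadrilaterals at the same polygon do not overlap. If their edges form an angle of more than $40^\circ$, they lie in disjoint cones near the polygon. Otherwise they start side by side, in the order of their directions, and diverge. Hence the polygons and quadrilaterals form a topological disk, whose boundary is a crossing-free cycle through all corners. Map a segment on $P_0$ to the upper long side of the quadrilateral that it receives as a matching edge. This does not depend on the tree. Finally, perturb the corners into general position.
\end{proof}

The last step is a rectangle argument of the kind that is standard for monotone circuits, see for instance~\cite{JS82}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There is a constant $\beta>0$ such that, for every large even $g$, some cubic graph on $g$ vertices has at least $\beta|I|$ edges leaving each set $I$ of at most $g/2$ vertices~\cite{B88}. Put $\ell=\lfloor(\log g)/3\rfloor$. Give each vertex a group of $3\ell$ variables, $\ell$ for each incident edge. Let $\varphi$ say that the two strings of $\ell$ bits on each edge are equal. This takes $3g\ell$ clauses, and a satisfying assignment is a free choice of one string per edge.

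Lemmas~\ref{lem:slots} and~\ref{lem:complete} yield a set $P$ of $O(g^2\log g)$ points. We identify the segments in the slots with their images. Then (a) still holds, and so does (b) for sets with crossing-free images. We may choose $g$ so that $|P|\le n$ and $g\log g=\Omega(\sqrt{n\log n})$.

Consider a monotone circuit producing the class on $P$. For each satisfying assignment fix a selection $M$ as in (c), a member of the class containing $M$, and a derivation tree of this member in the circuit. The \emph{span} of a node in this tree is the set of groups that have a segment of $M$ at a leaf below the node. The root spans all $g$ groups, and a leaf spans at most one. Descending always to a child with largest span, we reach a node whose span $I$ satisfies $g/3<|I|\le2g/3$. Associate the assignment with the pair $(z,I)$, where $z$ is the gate at this node.

Take two assignments with the same pair, and let $M_1,M_2$ be their selections. For $i=1,2$, let $A_i$ be the set of segments at the leaves below the chosen node, and $B_i$ the set at the other leaves. The two subtrees can be exchanged, so every $A_i\cup B_j$ is in the class. Hence no segment of $A=A_1\cup A_2$ crosses a segment of $B=B_1\cup B_2$, and
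\[
M'=(M_1\cap A)\cup(M_2\cap B)
\]
is crossing-free. Suppose that $M'$ misses a slot. Then the segment of $M_1$ in that slot lies in $B\setminus A$, and that of $M_2$ lies in $A\setminus B$. These two are distinct and cross by (a), a contradiction. So $M'$ is a selection.

For each group in $I$, the set $M'$ contains a segment of $M_1$. For each other group it contains the segments of $M_2$. By (b), using the first assignment on $I$ and the second elsewhere satisfies $\varphi$. The two assignments therefore have the same strings on all edges leaving $I$, of which there are at least $\beta g/3$.

Thus each pair $(z,I)$ is associated with at most a fraction $2^{-\beta g\ell/3}$ of the satisfying assignments. There are at most $2^g$ sets $I$, so the number of gates is at least
\[
2^{\beta g\ell/3-g}=2^{\Omega(g\log g)}=2^{\Omega(\sqrt{n\log n})}.\qedhere
\]
\end{proof}

\end{document}
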